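\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mo}{\mathring{\mathcal{M}}}
\newcommand{\No}{\mathring{\mathcal{N}}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cb}{\mathcal{C}_{\mathrm b}}
\newcommand{\Href}{H^{\mathrm{ref}}}
\newcommand{\sx}{\mathsf{x}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Local and microlocal Hadamard conditions with Robin boundary conditions:
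A short proof of their equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Costeri, Dappiaggi and Ju\'arez-Aubry have extended Radzikowski's theorem to
Klein-Gordon fields with Robin boundary conditions on globally hyperbolic
spacetimes with timelike boundary, in every dimension $d\geq2$. We give a short
proof of their theorem, under the same hypotheses. The local condition follows
from the microlocal one because, on the sets where it is imposed, the sum of the
reflected parametrices is real with a one-sided wavefront set, hence smooth. The
converse follows from the Cauchy-Schwarz inequality and from the law of
reflection of singularities, which we derive from a single geometric optics
solution. The proof uses no property of the reflected Hadamard coefficients other
than their reality, and it does not use the Melrose-Sj\"ostrand theorem.

\medskip
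\noindent{\bf 2020 MSC classes:} 81T20, 35A21
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns the two-point correlation functions of a scalar field on a
globally hyperbolic spacetime with timelike boundary $(\M,g)$ of dimension
$d\geq2$. The dynamics is
\begin{equation}\label{eq:KG}
Pu\doteq(\Box_g-m^2)u=0,\qquad
B_\kappa u\doteq(\nabla_n+\kappa)u|_{\partial\M}=0,
\end{equation}
where $m^2$ is a smooth real function, such as $m_0^2+\xi R$, $\kappa$ is a real
constant and $n$ is the inward unit normal.

When $\partial\M=\emptyset$, Hadamard two-point functions can be described either
by an expansion near the diagonal or by their wavefront set. That the two
descriptions agree is due to Radzikowski \cite{Rad96a,Rad96b}, see also
\cite{SV01}. A timelike boundary reflects singularities, and both descriptions
have to be adapted. This was done for half-Minkowski spacetime in \cite{CDJS25}
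and for curved backgrounds in \cite{CDJ26}. The main result of the latter work,
announced there as Theorem 1.3 and proven in its Section 4.2, is the following.

\begin{theorem}[\textit{cf.} Theorem \ref{thm:main}]
Suppose that $\partial\M$ is infinitesimally convex, that reflections of light
rays do not accumulate, and that a microlocally admissible family of reflected
parametrices is given. A positive Robin bisolution $\omega$ obeying the canonical
commutation relations is of branchwise local Robin-Hadamard form if and only if
its wavefront set in the interior is the future-directed part of the broken null
relation.
\end{theorem}

The proof in \cite{CDJ26} compares each reflected parametrix with the
Pauli-Jordan propagator, by induction on the number of reflections, and with the
parametrix of the reversed branch. It rests on the matching identities for
reflected world functions, on the reflected Hadamard recursion relations and on
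the theorem of Melrose and Sj\"ostrand \cite{MS78}. We replace all of this by
three arguments.
\begin{enumerate}
\item The local condition is imposed on causally convex subsets of the interior.
A reflected geodesic with both endpoints in such a set is spacelike. Hence the
sum of the reflected parametrices is real there, and admissibility makes it
smooth.
\item Positivity moves any singularity of $\omega$ to the diagonal, where the
local form fixes its time orientation.
\item A singularity travels along a ray which meets the boundary transversally if
and only if the boundary trace is singular at the tangential part of its
covector. This part is shared by the incoming and the outgoing ray.
\end{enumerate}

The first observation appears to be new. The second adapts the use of positivity
by Strohmaier, Verch and Wollenberg \cite{SVW02}. The third is a version with
parameters of the Lax-Nirenberg theorem \cite{Nir73}, see also
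\cite{Tay75,Cha77}. We prove it by testing against the asymptotic solutions of
Lax \cite{Lax57}. The fact that a symmetric kernel with one-sided wavefront set
is smooth goes back to \cite{Rad96a} and is used in \cite{CDJ26} as well. Closest
to the second argument, among works with a boundary, is that of Contini and
Strohmaier \cite{CS26}. For Dirichlet conditions they propagate a positive-energy
condition by means of the $b$-calculus, without following reflected rays.

No result of \cite{CDJ26} is used below. In particular, its formula for the
wavefront set of the Pauli-Jordan propagator is proven anew. The propagators
themselves are data of the theorem, since they appear in the commutation
relations. We use only their defining properties and do not discuss their
existence.

\paragraph*{Synopsis --} Section \ref{sec:geo} fixes the geometry and shows that
broken light rays reach every Cauchy surface. Section \ref{sec:prop} contains the
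law of reflection and the wavefront set of the propagator. The equivalence is
proven in Section \ref{sec:main}. Section \ref{sec:branches}, which is not needed
for it, shows that the law of reflection also identifies the singularity of
$\omega$ along each reflected branch.

\section{Geometric setting}\label{sec:geo}

Here we collect the hypotheses on the background, together with the one
consequence of them that we need.

\subsection{Spacetimes with a timelike boundary}

The signature is $(-,+,\dots,+)$ and $\Mo\doteq\M\setminus\partial\M$. By
\cite[Thm.~1.1 and Cor.~5.8]{AFS21}, $\M$ carries a temporal function $t$ whose
gradient is tangent to $\partial\M$ and whose level sets meet every inextendible
causal curve. Moreover, $\M$ embeds isometrically in a globally hyperbolic
spacetime $\M'$ of the same dimension and without boundary, to which we extend
$m^2$. We fix a {\bf Cauchy neighbourhood} $\mathcal N\doteq t^{-1}((-T,T))$,
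$T>0$, and set $\No\doteq\mathcal N\cap\Mo$.

Near a boundary point we use Gaussian coordinates $(z,\sx)$. In these,
$\M=\{z\geq0\}$, $n=\partial_z$ and $g=dz^2+h_{ab}(z,\sx)\,d\sx^ad\sx^b$.

An open set $\U\Subset\Mo$ is called a {\bf convex domain} if it is both
geodesically convex and causally convex in $\M$. Every point of a strongly causal
spacetime without boundary has a base of neighbourhoods with these two properties
\cite[Rem.~14]{Min15}. Applying this to $\M'$, we see that each point of $\Mo$
lies in arbitrarily small convex domains.

\subsection{Broken null bicharacteristics}

A {\bf broken geodesic} is a piecewise geodesic which runs in $\Mo$, except at
isolated points where it meets $\partial\M$ transversally and its velocity jumps
from $v$ to $v-2g(v,n)n$. Such a jump preserves $g(v,v)$ and, since $dt(n)=0$, it
preserves $dt(v)$. If $\gamma$ is a broken null geodesic, we call
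$\Gamma=(\gamma,\dot\gamma^\flat)$ a {\bf broken null bicharacteristic}.

We write $(x,k)\sim_{\mathrm b}(y,l)$ if the two covectors lie on a common
$\Gamma$, with finitely many reflections between them. We write
$k\triangleright0$, or $k\triangleleft0$, if $k^\sharp$ is non-zero, causal and
future, or past, directed. Set
\[
\Cb\doteq\{(x,k,y,-l)\mid x,y\in\Mo,\ (x,k)\sim_{\mathrm b}(y,l)\}.
\]
This is the disjoint union of $\Cb^\triangleright$, where $k,l\triangleright0$,
and of $\Cb^\triangleleft$, where $k,l\triangleleft0$.

\begin{assumption}\label{ass}
The following conditions are in force throughout.
\begin{enumerate}
\item {\bf Infinitesimal convexity:} $\mathrm{Hess}_g(z)(X,X)\leq0$ for all
$X\in T\partial\M$.
\item {\bf Local finiteness:} along the broken null bicharacteristic through any
interior null covector, only finitely many reflections occur while $t$ ranges in
a bounded interval.
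\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:rays}
Every null covector over $\Mo$ lies on a unique maximal broken null
bicharacteristic, and along it $t$ takes all real values.
\end{lemma}

\begin{proof}
We first show, as in \cite[Sec.~2.1]{CDJ26}, that a geodesic coming from the
interior cannot reach $\partial\M$ tangentially. Otherwise we could parametrize
it so that $z(0)=\dot z(0)=0$ and $z(s)>0$ for small $s>0$. The geodesic equation
gives $\ddot z=\frac12\partial_zh_{ab}\dot\sx^a\dot\sx^b$. At $z=0$ the form
$\frac12\partial_zh_{ab}$ is the Hessian of $z$, which is non-positive, so that
$\ddot z\leq Cz$. Integrating twice,
$\max_{[0,s]}z\leq\frac12Cs^2\max_{[0,s]}z$. This is absurd for small $s$.

Hence a null geodesic can be reflected, in a unique way, whenever it reaches
$\partial\M$. Suppose that $t$ is bounded above on the resulting maximal curve.
By local finiteness, the curve ends towards the future with an unbroken segment.
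It has a future endpoint $p\in\M$, since it misses some level set of $t$. Looking
at the segment in a convex neighbourhood of $p$ in $\M'$, we see that it reaches
$p$ at a finite affine parameter. It can then be continued, if $p\in\Mo$, or
reflected, if $p\in\partial\M$. This contradicts maximality. The same argument
applies towards the past.
\end{proof}

\section{Fundamental solutions and reflection of singularities}\label{sec:prop}

We first list the classical results on which we rely. We then prove the law of
reflection and apply it to the propagators.

A kernel on $\M\times\Mo$ is understood as a distribution on $\Mo\times\Mo$ which
extends across $\partial\M\times\Mo$. Its wavefront set is taken over
$\Mo\times\Mo$. We denote by $P_x$ and $B_x$ the operators in Equation
\eqref{eq:KG} acting on the first entry, and we set $K^T(x,y)\doteq K(y,x)$.
Functions are paired by means of the metric volume.

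\subsection{Classical results}

\begin{itemize}
\item[(F1)] \emph{Interior propagation} \cite[Thm.~26.1.1]{Hor4}. Let $Q$ be a
differential operator with real principal symbol $q$ on a manifold without
boundary. Then $\WF(u)\setminus\WF(Qu)$ is contained in $\{q=0\}$ and is
invariant there under the Hamiltonian flow of $q$. For $Q=P_x$ and $k\neq0$, this
flow moves $(x,k)$ along a null bicharacteristic and leaves the second entry
fixed.

\item[(F2)] \emph{Oscillatory testing} \cite[Prop.~1.3.2]{Dui96}. Let $b$ be a
test function and $\psi$ a smooth real function such that, on $\supp b$, $d\psi$
is non-zero and lies outside $\WF(u)$. Then
$\langle u,be^{-i\tau\psi}\rangle=O(\tau^{-\infty})$ as $\tau\to+\infty$. The
estimate is locally uniform if $b$ and $\psi$ depend smoothly on parameters and
the supports of $b$ stay in a fixed compact set.

\item[(F3)] \emph{Traces} \cite[Thm.~4.4.8$'$]{Hor1}, \cite[Thm.~B.2.9]{Hor3}.
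Let $K$ be a distribution on $\{z>0\}$ which extends across $z=0$, with $P_xK$
smooth up to $z=0$. Then, locally, $K$ is a $C^2$ function of $z\geq0$ with
values in distributions of $(\sx,y)$. This gives the meaning of $K|_{z=0}$ and of
$B_xK$.
\end{itemize}

We also need the Hadamard parametrix in the absence of a boundary. For smooth
real functions $\sigma,U,V$ of $(x,y)$, set
\begin{equation}\label{eq:shape}
\mathsf h[\sigma,U,V]\doteq\lim_{\epsilon\to0^+}c_d
\left(\frac{U}{\sigma_\epsilon^{(d-2)/2}}
+\delta_dV\ln\frac{\sigma_\epsilon}{\lambda^2}\right),\qquad
\sigma_\epsilon\doteq\sigma+i\epsilon(t(x)-t(y))+\epsilon^2.
\end{equation}
Here $\lambda>0$ is a fixed scale, while $\delta_d$ is $1$ for even $d$ and $0$
for odd $d$. For $d\geq3$, $c_d=\Gamma(\frac d2-1)/(2(2\pi)^{d/2})$. For $d=2$
the first term is absent and $c_2=-1/4\pi$. On a convex domain $\U$, the
{\bf directed parametrix} $H$ is obtained by taking for $\sigma$ the Synge world
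function and for $U,V$ the usual Hadamard amplitudes.

By causal convexity, $\U$ is a globally hyperbolic spacetime without boundary. It
has therefore its own retarded-minus-advanced propagator $G_\U$. Let
$\mathcal C_\U\subseteq\Cb$ be the relation defined by the null geodesics of
$\U$.

\begin{itemize}
\item[(F4)] \emph{Local theory} \cite[Sec.~6.5]{DH72}, \cite{Rad96a,SV01}. One has
\[
\WF(G_\U)=\mathcal C_\U,\qquad
\WF(H)\subseteq\mathcal C_\U\cap\Cb^\triangleright,\qquad
H-H^T-iG_\U\in C^\infty(\U\times\U).
\]
\end{itemize}

\begin{remark}
The results of \cite{SV01} are stated for $d\geq3$. For $d=2$, choose null
coordinates $u,v$ increasing towards the future. Then $\sigma=-c\,(u-u')(v-v')$
with $c>0$ smooth. Up to a smooth term, the logarithm in Equation
\eqref{eq:shape} is $\ln(u-u'-i0)+\ln(v-v'-i0)$, which gives the bound on
$\WF(H)$. By symmetry of the Hadamard coefficients \cite{Mor00}, $H-H^T$ equals
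$-\frac i2V\operatorname{sgn}(t(x)-t(y))\Theta(-\sigma)$ up to a smooth term.
This is the Hadamard expansion of $iG_\U$, see \cite[Ch.~2]{BGP07}.
\end{remark}

\subsection{The law of reflection}

Let $p\in\partial\M$ and let $k\in T^*_p\M$ be null with $k(n)\neq0$. Its
restriction $k^\partial$ to $T_p\partial\M$ is non-zero, since $n$ is spacelike.
The null bicharacteristic of $\M'$ through $(p,k)$ crosses $\partial\M$. We
denote by $\Gamma_k$ a short piece of it which abuts on $p$ and lies over
$\{z>0\}$.

\begin{lemma}\label{lem:refl}
Let $(y_0,l)\in T^*\Mo$, with $l=0$ allowed. Let $K$ be a kernel defined near
$(p,y_0)$ in $\M\times\Mo$, such that $P_xK$ is smooth up to the boundary and
$B_xK$ is smooth. Set $K^\partial\doteq K|_{z=0}$. Then
\[
\bigl(\Gamma_k\times\{(y_0,l)\}\bigr)\cap\WF(K)=\emptyset
\quad\Longleftrightarrow\quad
(p,k^\partial,y_0,l)\notin\WF(K^\partial).
\]
\end{lemma}

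\begin{proof}
By (F3) we can extend $K$ by zero to $\{z<0\}$, obtaining a distribution $K_0$,
and we can integrate by parts in $z$. For test functions $\phi$ supported near
$(p,y_0)$ in $\M'\times\Mo$ this gives
\begin{equation}\label{eq:green}
\langle K_0,P_x\phi\rangle=-\langle K^\partial,B_x\phi\rangle+\langle F,\phi\rangle,
\qquad
\langle F,\phi\rangle\doteq\int_{z>0}(P_xK)\phi+\int_{z=0}(B_xK)\phi.
\end{equation}
Both integrands in $F$ are smooth, so $\WF(F)$ is conormal to $\{z=0\}$.

\medskip
$\Longleftarrow$ By Equation \eqref{eq:green}, $P_xK_0-F$ is a combination with
smooth coefficients of $K^\partial\otimes\delta(z)$ and
$K^\partial\otimes\delta'(z)$. The wavefront sets of these tensor products lie
over $z=0$, and their covectors have tangential part either zero or in
$\WF(K^\partial)$. Hence, near $p$, the bicharacteristic through $(p,k,y_0,l)$
does not meet $\WF(P_xK_0)$. It enters $\{z<0\}$, where $K_0$ vanishes. By (F1)
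it does not meet $\WF(K_0)$.

\medskip
$\Longrightarrow$ Since $k(n)\neq0$, Hamilton-Jacobi theory provides a real
function $\varphi(z,\sx,\zeta)$, smooth near $(p,k^\partial)$, with
\[
g^{-1}(d\varphi,d\varphi)=0,\qquad \varphi|_{z=0}=\sx\cdot\zeta,\qquad
d\varphi(p,k^\partial)=k.
\]
Shrinking its domain, we may assume that neither $\partial_z\varphi$ nor
$\partial_\sx\varphi$ vanishes. The integral curves of $\nabla\varphi$ can then
be parametrized by $z$. For $\zeta=k^\partial$, the covector $d\varphi$ traces
$\Gamma_k$ along the curve through $p$. Fix $\varepsilon>0$ so small that this
curve stays in the domain of $\varphi$ for $|z|\leq2\varepsilon$, and that it
lies under $\Gamma_k$ for $0<z\leq2\varepsilon$.

Let $\chi(\sx)$ and $\chi'(y)$ be cutoffs equal to $1$ at $p$ and at $y_0$. Put
$L\doteq2\nabla^\mu\varphi\nabla_\mu+\Box_g\varphi$. We define $a_0,a_1,\dots$ by
the following ordinary differential equations along the curves of
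$\nabla\varphi$:
\[
La_0=0,\quad(a_0\partial_z\varphi)|_{z=0}=\chi,\qquad\quad
La_j=Pa_{j-1},\quad(a_j\partial_z\varphi)|_{z=0}=B_\kappa a_{j-1}.
\]
All $a_j$ are supported on the curves issued from $\supp\chi$. For
$w\doteq e^{-i\tau\varphi}\sum_{j=0}^r(i\tau)^{-j}a_j$, the sums telescope and
leave
\[
Pw=(i\tau)^{-r}e^{-i\tau\varphi}Pa_r,\qquad
B_\kappa w=e^{-i\tau\sx\cdot\zeta}\bigl(-i\tau\chi+(i\tau)^{-r}B_\kappa a_r\bigr).
\]
Choose $\theta\in C_0^\infty((-2\varepsilon,2\varepsilon))$ equal to $1$ on
$[-\varepsilon,\varepsilon]$. Inserting
$\phi\doteq\theta(z)\,w\,\chi'e^{-i\tau y\cdot\eta}$ in Equation
\eqref{eq:green}, we obtain
\begin{equation}\label{eq:test}
i\tau\bigl\langle K^\partial,\chi\chi'e^{-i\tau(\sx\cdot\zeta+y\cdot\eta)}\bigr\rangle
=\bigl\langle K_0,([P,\theta]w)\,\chi'e^{-i\tau y\cdot\eta}\bigr\rangle
-\langle F,\phi\rangle+O(\tau^{s-r}).
\end{equation}
Here $s$ bounds the orders of $K_0$ and $K^\partial$ on a fixed compact set, so
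it does not depend on $r$.

We apply (F2), with phase $\psi=\varphi+y\cdot\eta$, to the first two terms on
the right. The term with $F$ decreases rapidly, because
$\partial_\sx\varphi\neq0$ means that $d\psi$ is not conormal to $\{z=0\}$. In
the term with $K_0$ only the region $\varepsilon\leq z\leq2\varepsilon$
contributes. Take the supports of $\chi,\chi'$ small and $(\zeta,\eta)$ close to
$(k^\partial,l)$. On the support of the amplitude in that region, $d\psi$ is then
close to a compact part of $\Gamma_k\times\{(y_0,l)\}$, hence outside $\WF(K)$.
This term too decreases rapidly.

Since $r$ is arbitrary, the left-hand side of Equation \eqref{eq:test} is
$O(\tau^{-\infty})$, uniformly for $(\zeta,\eta)$ near $(k^\partial,l)$. This
says that $(p,k^\partial,y_0,l)\notin\WF(K^\partial)$.
\end{proof}

\begin{proposition}\label{prop:prop}
Let $K$ be a kernel on $\M\times\Mo$ such that $P_xK$ vanishes near
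$\partial\M\times\Mo$ and $B_xK=0$. Let $(y,l)\in T^*\Mo$, and let $\Gamma$ be
the part over $\Mo$ of a broken null bicharacteristic. If
$\Gamma\times\{(y,l)\}$ does not meet $\WF(P_xK)$, then it is either contained in
$\WF(K)$ or disjoint from it.
\end{proposition}

\begin{proof}
On each unbroken segment this is (F1). At a reflection point, the incoming and
the outgoing covectors have the same restriction $k^\partial$. By Lemma
\ref{lem:refl}, one of the two adjacent segments avoids $\WF(K)$ if and only if
the other does.
\end{proof}

\subsection{Wavefront set of the propagators}

\begin{definition}\label{def:G}
{\bf Advanced $(+)$ and retarded $(-)$ Robin propagators} are the kernels
$G^\pm_\kappa$ of continuous maps
$\mathcal G^\pm:C_0^\infty(\Mo)\to C^\infty(\M)$ such that
\[
P\mathcal G^\pm f=f,\qquad B_\kappa\mathcal G^\pm f=0,\qquad
\supp\mathcal G^\pm f\subseteq J^\mp(\supp f).
\]
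We set $G_\kappa\doteq G^-_\kappa-G^+_\kappa$.
\end{definition}

Two consequences are immediate. First, $\mathcal G^+f$ and $\mathcal G^-f'$ obey
the Robin condition, and their supports meet in a compact set. Green's formula
gives $\int f\,\mathcal G^-f'=\int f'\,\mathcal G^+f$, whence
$G_\kappa^T=-G_\kappa$. Secondly, let $\U$ be a convex domain. By causal
convexity, the maps $f\mapsto(\mathcal G^\pm f)|_\U$, $f\in C_0^\infty(\U)$,
yield advanced and retarded solutions in the spacetime $\U$. These are unique
\cite[Thm.~3.1.1]{BGP07}, so that
\begin{equation}\label{eq:local}
G_\kappa|_{\U\times\U}=G_\U.
\end{equation}

\begin{theorem}\label{thm:WFG}
Under Assumption \ref{ass}, $\WF(G_\kappa)=\Cb$.
\end{theorem}

\begin{proof}
Let $(x,k,y,-l)\in\WF(G_\kappa)$ with $k\neq0$. Since $P_xG_\kappa=0$, the
covector $k$ is null. Let $\Gamma$ be the maximal broken null bicharacteristic
through $(x,k)$, and suppose that $(y,l)\notin\Gamma$. Then
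$\Gamma\times\{(y,-l)\}$ does not meet $\WF(P_xG^\pm_\kappa)$, which is the
conormal bundle of the diagonal. By Lemma \ref{lem:rays} it enters the open set
$\{t(x)<t(y)\}$, where $G^-_\kappa=0$, as well as $\{t(x)>t(y)\}$, where
$G^+_\kappa=0$. By Proposition \ref{prop:prop} it meets neither
$\WF(G^-_\kappa)$ nor $\WF(G^+_\kappa)$, a contradiction.

Thus $(x,k)\sim_{\mathrm b}(y,l)$, and in particular $l\neq0$. Since
$G_\kappa^T=-G_\kappa$, there are no points with $k=0$ either. This proves
$\WF(G_\kappa)\subseteq\Cb$.

Conversely, by Equation \eqref{eq:local} and (F4), $(y,l,y,-l)\in\WF(G_\kappa)$
for every null covector $(y,l)$ over $\Mo$. Proposition \ref{prop:prop} carries
this point to $(x,k,y,-l)$ whenever $(x,k)\sim_{\mathrm b}(y,l)$.
\end{proof}

\section{Hadamard states with Robin boundary conditions}\label{sec:had}

In this section $\omega\in\mathcal D'(\M\times\M)$ is a {\bf Robin two-point
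function}. This means that $P_x\omega=0$ in the interior, that $B_x\omega=0$, and
that
\begin{equation}\label{eq:state}
\omega(\bar f,f)\geq0\quad\text{for all test functions }f,\qquad
\omega-\omega^T=iG_\kappa.
\end{equation}

\subsection{Local Hadamard form}

We recall the definitions of \cite[Secs.~2.3 and 4.1]{CDJ26}. A {\bf reflected
branch} $\alpha$ is a smooth family of broken geodesics
$\gamma_\alpha^{(x,y)}:[0,1]\to\M$ from $x$ to $y$, all with the same number
$N\geq1$ of reflections. The endpoints $(x,y)$ range in an open set
$\Omega_\alpha\subseteq\No\times\No$. The reflected world function of the branch
is
\[
\sigma_\alpha(x,y)\doteq\tfrac12\,
g\bigl(\dot\gamma_\alpha^{(x,y)},\dot\gamma_\alpha^{(x,y)}\bigr),
\]
the right-hand side being constant along the curve. The associated parametrix is
$\Href_\alpha\doteq\mathsf h[\sigma_\alpha,U_\alpha,V_\alpha]$. Its amplitudes
are smooth real functions, obtained from transport equations with Robin matching
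conditions. One covers the reflected null geodesics by countably many branches,
and a partition of unity yields real cutoffs
$\chi_\alpha\in C_0^\infty(\Omega_\alpha)$.

In \cite{CDJ26} this construction requires a third geometric hypothesis, which
excludes reflected conjugate points. It enters below only through the fact that
the family $\{\chi_\alpha\Href_\alpha\}$ is given.

\begin{definition}\label{def:local}
The family is {\bf microlocally admissible} if the series
\[
\Href\doteq\sum_\alpha\chi_\alpha\Href_\alpha
\]
converges in H\"ormander's space
$\mathcal D'_{\Cb^\triangleright}(\No\times\No)$. In particular, it converges as
a distribution and $\WF(\Href)\subseteq\Cb^\triangleright$. We say that $\omega$
is of {\bf branchwise local Robin-Hadamard form} on $\mathcal N$ if, for every
convex domain $\U\Subset\No$,
\begin{equation}\label{eq:form}
\bigl(\omega-H-\Href\bigr)\big|_{\U\times\U}\in C^\infty(\U\times\U).
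\end{equation}
\end{definition}

The next lemma is all we need to know about the reflected sum.

\begin{lemma}\label{lem:real}
For every admissible family and every convex domain $\U\Subset\No$, the
distribution $\Href$ is smooth on $\U\times\U$.
\end{lemma}

\begin{proof}
Let $(x,y)\in\Omega_\alpha\cap(\U\times\U)$. The curve $\gamma_\alpha^{(x,y)}$
reaches $\partial\M$, hence it leaves $\U$. If $\sigma_\alpha(x,y)\leq0$, it
would be a causal curve with constant time orientation, against the causal
convexity of $\U$. Thus $\sigma_\alpha(x,y)>0$.

By Equation \eqref{eq:shape}, each $\chi_\alpha\Href_\alpha$ is then a smooth
real function on $\U\times\U$. Their sum is therefore a real distribution there,
and its wavefront set is invariant under a change of sign of the covectors. This
set is contained in $\Cb^\triangleright$, which is disjoint from
$-\Cb^\triangleright=\Cb^\triangleleft$. Hence it is empty.
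\end{proof}

\subsection{Equivalence of the two conditions}\label{sec:main}

Positivity enters through the following lemma, \textit{cf.} \cite{SVW02}.

\begin{lemma}\label{lem:CS}
One has $\WF(\omega^T)=-\WF(\omega)$. Moreover, if $(x,k,y,l)\in\WF(\omega)$ and
$k\neq0$, then $(x,k,x,-k)\in\WF(\omega)$.
\end{lemma}

\begin{proof}
The sesquilinear form $(f,f')\mapsto\omega(\bar f,f')$ is non-negative, hence
Hermitian. This means that $\omega^T=\bar\omega$, which gives the first claim.

Suppose that $k\neq0$ and $(x,k,x,-k)\notin\WF(\omega)$. In charts around $x$ and
$y$, set $f_\zeta(x')\doteq\chi(x')e^{-ix'\cdot\zeta}$ and
$f'_\eta(y')\doteq\chi'(y')e^{-iy'\cdot\eta}$. Here $\chi,\chi'$ are real cutoffs
equal to $1$ at $x$ and at $y$. By the Cauchy-Schwarz inequality,
\[
|\omega(f_\zeta,f'_\eta)|^2\leq
\omega(f_\zeta,f_{-\zeta})\;\omega(f'_{-\eta},f'_\eta).
\]
If $\supp\chi$ is small, the first factor decreases rapidly for $\zeta$ in a
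conic neighbourhood of $k$. The second factor is polynomially bounded in $\eta$.
In a small conic neighbourhood of $(k,l)$ one has $|\eta|\leq C|\zeta|$, so the
left-hand side decreases rapidly there. Thus $(x,k,y,l)\notin\WF(\omega)$.
\end{proof}

\begin{theorem}[Global vs Local]\label{thm:main}
Let $(\M,g)$ be a globally hyperbolic spacetime with timelike boundary, of
dimension $d\geq2$, which satisfies Assumption \ref{ass}. Let $\mathcal N$ be a
Cauchy neighbourhood and let $\Href$ be the sum of any microlocally admissible
family. For a Robin two-point function $\omega$, the following are equivalent:
\begin{enumerate}
\item $\omega$ is of branchwise local Robin-Hadamard form on $\mathcal N$;
\item $\WF\bigl(\omega|_{\Mo\times\Mo}\bigr)=\Cb^\triangleright$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\em 2 $\Longrightarrow$ 1.} Let $\U\Subset\No$ be a convex domain and set
$D\doteq\omega|_{\U\times\U}-H$. By hypothesis and by (F4),
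$\WF(D)\subseteq\Cb^\triangleright$, and therefore
$\WF(D^T)\subseteq\Cb^\triangleleft$. By Equations \eqref{eq:state} and
\eqref{eq:local}, together with (F4), $D-D^T$ is smooth. The two wavefront sets
are thus equal as well as disjoint, so $D$ is smooth. Equation \eqref{eq:form}
now follows from Lemma \ref{lem:real}.

\medskip
{\em 1 $\Longrightarrow$ 2.} Write $W\doteq\WF(\omega)$.

\smallskip
{\bf Step 1:} \emph{If $(x,k,y,l)\in W$ and $k\neq0$, then $k\triangleright0$.}
Since $P_x\omega=0$, the covector $k$ is null. By Lemma \ref{lem:rays} there is
$(x',k')\sim_{\mathrm b}(x,k)$ with $x'\in\No$. Proposition \ref{prop:prop} gives
$(x',k',y,l)\in W$, and Lemma \ref{lem:CS} gives $(x',k',x',-k')\in W$. Choose a
convex domain $\U\Subset\No$ containing $x'$. By Equation \eqref{eq:form}, (F4)
and admissibility, the part of $W$ over $\U\times\U$ lies in
$\Cb^\triangleright$. Hence $k'\triangleright0$, and so $k\triangleright0$.

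\smallskip
{\bf Step 2:} \emph{$W$ and $\WF(\omega^T)$ are disjoint.} By Lemma \ref{lem:CS},
$\WF(\omega^T)=-W$. By Step 1, a point of the intersection has vanishing first
covector. The intersection is invariant under the exchange of the two entries, so
the second covector vanishes too. This is impossible in a wavefront set.

\smallskip
{\bf Step 3:} By Step 2, no cancellation of singularities occurs in
$\omega-\omega^T=iG_\kappa$. Theorem \ref{thm:WFG} yields $W\cup(-W)=\Cb$. On
$\Cb$ the first covector is non-zero, so Step 1 gives
$W\subseteq\Cb^\triangleright$ and $-W\subseteq\Cb^\triangleleft$. Hence
$W=\Cb^\triangleright$.
\end{proof}

\begin{remark}
Since the admissible family is arbitrary, it makes no difference whether
condition {\em 1} is required for one such family or for all of them. Condition
{\em 2} is stated as in the introduction of \cite{CDJ26} and in its definition of
Robin-Hadamard two-point functions. In Section 4.2 of that work the restriction
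is written to $\M\times\Mo$, but the set on the right-hand side is the same and
lies over $\Mo\times\Mo$.
\end{remark}

\subsection{The singularity along a reflected branch}\label{sec:branches}

By Lemma \ref{lem:real}, the reflected coefficients are not detected by Equation
\eqref{eq:form}. We show that they nevertheless describe the reflected
singularities of $\omega$.

Consider a broken null bicharacteristic from $(y,l)$ to $(x,k)$, with
$x,y\in\No$, $x\neq y$ and $k\triangleright0$. Denote its segments by
$\Gamma_0,\dots,\Gamma_N$ and its reflection points by $p_1,\dots,p_N$, both
listed starting from $y$. A {\bf Hadamard chain} along it consists of kernels
$H_0,\dots,H_N$, where $H_j$ is defined near the product of the $j$-th closed
geodesic segment with $\{y\}$, such that:
\begin{itemize}
\item[(a)] $H_0$ is the directed parametrix near $(y,y)$, and each $P_xH_j$ is
smooth up to the boundary;
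\item[(b)] $B_x(H_{j-1}+H_j)$ is smooth near $(p_j,y)$;
\item[(c)] away from the diagonal, $\WF(H_j)$ lies in one half of the conormal
bundle of a hypersurface which is smooth up to the boundary, and this half
contains $\Gamma_j\times\{(y,-l)\}$.
\end{itemize}
These are the requirements by which $\Href_\alpha=H_N$ is constructed in
\cite[Sec.~4.1]{CDJ26}. Items (a) and (b) are the transport and the matching
equations, while (c) comes from the form \eqref{eq:shape}.

\begin{proposition}
Let $\omega$ satisfy the conditions of Theorem \ref{thm:main}. For every Hadamard
chain, $(x,k,y,-l)\notin\WF(\omega-H_N)$. Suppose moreover that $x$ and $y$ are
joined by finitely many null geodesics, broken or not, and that each carries a
chain. Then, near $(x,y)$, $\omega$ is the sum of the last members of these
chains up to a smooth function.
\end{proposition}

\begin{proof}
Call a kernel regular on $\Gamma_j$ if its wavefront set avoids
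$\Gamma_j\times\{(y,-l)\}$. The proof of Theorem \ref{thm:main} shows that
$\omega-H_0$ is smooth near $(y,y)$. By (a) and (F1), it is regular on
$\Gamma_0$.

Assume that $\omega-H_{j-1}$ is regular on $\Gamma_{j-1}$. The two covectors at
$p_j$ are not parallel. By (c), near $p_j$ the kernel $H_j$ is therefore regular
on $\Gamma_{j-1}$, and $H_{j-1}$ is regular on $\Gamma_j$. Thus
$\omega-H_{j-1}-H_j$ is regular on $\Gamma_{j-1}$ near $p_j$. By (a), (b) and
Lemma \ref{lem:refl}, it is regular on $\Gamma_j$ near $p_j$. The same then holds
for $\omega-H_j$, and (F1) extends this to the whole of $\Gamma_j$. The first
claim follows by induction.

Over $(x,y)$, the set $\WF(\omega)$ consists of one half-line for each null
geodesic joining the two points, and these half-lines are distinct. By (c), the
last member of each chain is singular over $(x,y)$ at most on its own half-line.
By the first claim, the difference between $\omega$ and the sum of these kernels
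has no wavefront set over $(x,y)$. It is therefore smooth near this point.
\end{proof}

\end{document}
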